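\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\hX}{\widehat X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainI}{Main Theorem (I)}
\newtheorem*{mainII}{Main Theorem (II)}
\newtheorem*{mainIII}{Main Theorem (III)}
\newtheorem*{mainIV}{Main Theorem (IV)}
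\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[One-nodal Fano threefolds of genus 12]{K-stability of one-nodal prime Fano threefolds of genus $12$ via a K3 surface through the node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Denisova and Kaloghiros on the K-polystability of general one-nodal prime Fano threefolds of genus $12$. One estimate on a K3 surface covers all four families.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Fano threefolds of genus $12$ with one node}

We work over $\CC$. By a prime Fano threefold of genus $12$ we mean a Fano threefold $X$ with terminal Gorenstein singularities, $\rho(X)=1$ and $(-K_X)^3=22$. Every such threefold deforms to a smooth one \cite{Nam97,JR11}. The smooth ones have six moduli and determine a $6$-dimensional irreducible component $\overline M$ of the K-moduli space $\mathrm M^{\mathrm{Kps}}_{3,22}$. This note gives a new proof of the following result.

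\begin{theorem}\label{main}
A general member of each of the four families of one-nodal prime Fano threefolds of genus $12$ is K-stable, and in particular K-polystable. The K-polystable degenerations of these threefolds form four boundary divisors of $\overline M$.
\end{theorem}

The families in question were found by Prokhorov.

\begin{theorem}[{\cite[Theorem 1.2 and the discussion after it]{Pro16}}]\label{fams}
One-nodal prime Fano threefolds of genus $12$ form four irreducible families, each with five moduli. They are distinguished by the Mori contractions of the two small resolutions:
\begin{enumerate}
\item[(I)] two blowups of $\PP^3$ along rational quintic curves;
\item[(II)] the blowup of a smooth quadric $Q\subset\PP^4$ along a rational quintic curve, and a conic bundle over $\PP^2$;
\item[(III)] the blowup of the quintic del Pezzo threefold $V_5$ along a rational quartic curve, and a fibration in sextic del Pezzo surfaces over $\PP^1$;
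\item[(IV)] a $\PP^1$-bundle over $\PP^2$, and a fibration in quintic del Pezzo surfaces over $\PP^1$.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} is due to Denisova and Kaloghiros \cite{DK25}, who state it for K-polystability and quote Family IV from \cite[Proposition 5.66]{Calabi}. Kaloghiros, Liu, Petracci and Zhao \cite{KLPZ} take it as an input and show that the boundary of $\overline M$ has no other components.

The proof in \cite{DK25} chooses a symmetric member of each of Families I--III, lists the possible centres of invariant divisors, and excludes them one at a time. This takes more than a dozen two-parameter Zariski decompositions. We keep the idea of using symmetric members, and prove:

\begin{theorem}\label{members}
Families I, II, III and IV contain K-polystable members with an action of $\ZZ_2\times\ZZ_2$, $\mathfrak S_3$, $\Gm\rtimes\ZZ_2$ and $\mathfrak S_4$ respectively. Those in Families I, II and IV are K-stable.
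\end{theorem}

All four cases follow from Proposition~\ref{key}, which involves no group and computes no Zariski decomposition. We restrict to a very general anticanonical K3 surface through the node. Its Picard lattice has rank $3$, and it contains almost no curves of small degree. A one-dimensional centre of degree at least $2$ meets this surface in two points. By adjunction, no curve on the surface can be very singular at both, and this gives the required bound. The groups serve only to exclude points, curves of degree at most $1$ and, in Families III and IV, centres contracted by one of the two natural projections. For this it is essentially enough to look at fixed points.

\begin{remark}
No result of \cite{DK25} is used, but the groups in Families I--III and the threefold in Family III are the ones chosen there. The models of the blowup of the node in Section~\ref{models} are those of \cite{Pro16,KP}. Bounding stability thresholds by Seshadri constants on a surface section is an idea of Abban and Zhuang, and Lemmas~\ref{hodge} and~\ref{slice} are variants of estimates in \cite{AZ22,AZ23}. Very general anticanonical surfaces are used to treat one-dimensional centres on smooth prime Fano threefolds in \cite{ACKM}, and their Picard lattices are central to \cite{KLPZ}.
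\end{remark}

\section{Preliminary results on K-stability and on surfaces}

Let $X$ be a klt Fano threefold, and let $\Xi$ be a prime divisor on a resolution $\varphi\colon W\to X$, with log discrepancy $A_X(\Xi)$. Put
\[
S_X(\Xi)=\frac1{(-K_X)^3}\int_0^\infty\vol(-\varphi^*K_X-t\Xi)\,dt,\qquad \beta(\Xi)=A_X(\Xi)-S_X(\Xi).
\]
Recall that $X$ is K-stable if and only if it is K-polystable and $\Aut(X)$ is finite, and that K-stability is Zariski open in families \cite{BL22,LXZ22}; see also \cite{Xu25}. We also use the following three general theorems.

\begin{theorem}[{\cite[Corollary 4.14]{Zhu21}}]\label{zhuang}
Let $G\subset\Aut(X)$ be reductive. If $\beta(\Xi)>0$ for all $G$-invariant prime divisors $\Xi$ over $X$, then $X$ is K-polystable.
\end{theorem}

\begin{theorem}[\cite{AHR20,ABHX20}]\label{luna}
Let $X$ be K-polystable. There is an affine scheme $U$ of finite type with an $\Aut(X)$-action and a fixed point $0$, and a morphism $u\mapsto X_u$ from $[U/\Aut(X)]$ to the K-moduli stack with $X_0=X$, which is the base change of an \'etale morphism from $U/\!\!/\Aut(X)$ to the K-moduli space. In particular, $X_u$ is K-stable if $u$ has closed orbit and finite stabilizer.
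\end{theorem}

\begin{theorem}[\cite{RS09}]\label{NL}
Let $\overline X$ be a normal projective Gorenstein threefold with $-K_{\overline X}$ very ample. For very general $S\in|-K_{\overline X}|$, the restriction $\Cl(\overline X)\to\Cl(S)$ is an isomorphism.
\end{theorem}

We now prove two lemmas on surfaces. Let $Y$ be a normal $\QQ$-factorial projective surface with a nef divisor $H$ such that $H^2=22$. For a nonzero effective divisor $E$, put
\[
I(E)=\frac3{22}\int_0^\infty\vol(H-tE)\,dt,
\]
so that $I(\lambda E)=I(E)/\lambda$. If $N$ is nef and big, the Hodge index theorem, applied to the positive part of a divisor $D$, gives
\begin{equation}\label{HI}
\vol(D)\le \max\{D\cdot N,0\}^2/N^2 .
\end{equation}

\begin{lemma}\label{hodge}
Let $\Theta$ be a $\QQ$-divisor with $H\cdot \Theta=H\cdot E=0$ and $\Theta^2=\Theta\cdot E=-e<0$. If $H-\varepsilon\Theta$ is nef for some $\varepsilon>0$, then
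\[
I(E)\le\varepsilon+\frac{22}{e\varepsilon}.
\]
\end{lemma}

\begin{proof}
Put $T=22/(e\varepsilon)$. Then $T\ge\varepsilon$ because $(H-\varepsilon\Theta)^2\ge0$. Decreasing $\varepsilon$ and passing to the limit, we may assume that $T>\varepsilon$. Apply \eqref{HI} to $D=H-tE$ and $N=H-\min\{t,\varepsilon\}\Theta$. This gives
\[
I(E)\le3\int_0^\varepsilon\Big(1-\frac{t^2}{\varepsilon T}\Big)dt+3\int_\varepsilon^T\frac{(1-t/T)^2}{1-\varepsilon/T}\,dt=\varepsilon+T.\qedhere
\]
\end{proof}

\begin{lemma}\label{adj}
Let $Y\to S$ be a birational morphism to a smooth K3 surface with exactly two exceptional curves $E_1,E_2$, lying over distinct points $p_1,p_2$. Assume that they have the same log discrepancy $A$ and the same self-intersection, and put $\nu=-A^2E_i^2$. Let $C\subset S$ be an irreducible curve of geometric genus $g$ containing exactly $k$ of the points $p_1,p_2$, and put $c_i=\ord_{E_i}(C)/A$. Then
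\begin{equation}\label{adjineq}
C^2\ge 2g-2+k+\nu\sum_{i=1}^2c_i(c_i-1).
\end{equation}
In particular, $\nu\sum c_i(1-c_i)\ge2$ if $C$ is smooth and $k=2$. Moreover, $\nu\ge4$.
\end{lemma}

\begin{proof}
Let $\widetilde C\subset Y$ be the proper transform. Since $K_Y+E_1+E_2\equiv A(E_1+E_2)$, adjunction on the normalization of $\widetilde C$ gives
\[
C^2-\nu\sum c_i(c_i-1)=(K_Y+\widetilde C+E_1+E_2)\cdot\widetilde C=2g-2+\deg\Diff(E_1+E_2).
\]
The different is effective. At a point of $\widetilde C\cap E_i$ the pair $(Y,\widetilde C+E_1+E_2)$ is not plt, because two components of its reduced boundary meet. By inversion of adjunction \cite[Theorem 4.9]{Kol13}, the different has a coefficient at least $1$ over such a point. This proves \eqref{adjineq}.

For smooth $C$ we have $C^2=2g-2$, which gives the second assertion. Apply it to any smooth irreducible curve through $p_1$ and $p_2$. As $c_i(1-c_i)\le\frac14$, we get $\nu\ge4$.
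\end{proof}

The bound $\nu\ge4$ is also a case of the multiplicity inequality of \cite{dFEM04}.

\section{An estimate common to the four families}

For a one-nodal threefold $X$, let $\pi\colon\hX\to X$ be the blowup of the node, $F\simeq\PP^1\times\PP^1$ its exceptional divisor, and $H=\pi^*(-K_X)$. Then $-K_{\hX}\sim H-F$, and this class has bidegree $(1,1)$ on $F$. We use the same letter for a divisor and for its pullbacks and restrictions.

\subsection{Two constructions}\label{models}
Each construction produces a one-nodal threefold $X$ and two morphisms $g_1,g_2$ defined on $\hX$. We put $H_i=g_i^*\OO(1)$.

\medskip\noindent\textbf{Families I, II, III.}
Let $V$ be $\PP^3$, $Q$ or $V_5$, of Fano index $r=4,3,2$ respectively. Take a smooth rational curve $\Gamma\subset V$ of degree $5,5,4$ respectively, and a line $L\subset V$, such that
\begin{equation}\label{star}
\begin{gathered}
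\text{the scheme $\Gamma\cap L$ consists of $r$ reduced points, and}\\
\text{$B=\Gamma\cup L$ is the zero scheme of $r$ sections of $\OO_V(r-1)$.}
\end{gathered}
\end{equation}
Let $X_1\to V$ be the blowup of $\Gamma$, with exceptional divisor $E_\Gamma$, and let $L'$ be the proper transform of $L$. Write $H_1$ for the pullback of $\OO_V(1)$, and put $M=(r-1)H_1-E_\Gamma$.

By \eqref{star}, $\II_{L'}(M)$ is generated by $r$ sections, $M\cdot L'=-1$ and $K_{X_1}\cdot L'=0$. So $N^\vee_{L'/X_1}(-1)$ is globally generated of degree $0$, that is, $N_{L'/X_1}\simeq\OO(-1)^{\oplus2}$. The divisor $-K_{X_1}\sim H_1+M$ is positive on every curve other than $L'$, and
\[
(-K_{X_1})^3=r^3\deg V-2r\deg\Gamma-2=22.
\]
By the basepoint-free theorem, a multiple of $-K_{X_1}$ contracts exactly $L'$, to a node. The image $X$ is a member of Family I, II or III, and $\hX$ is the blowup of $X_1$ along $L'$.

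Let $g_1\colon\hX\to V$ be the projection, and let $g_2\colon\hX\to\PP^{r-1}$ be given by the $r$ sections. Then $H_2\sim M-F$ and
\begin{equation}\label{K123}
-K_{\hX}\sim H_1+H_2 .
\end{equation}
The morphism $(g_1,g_2)$ is a small resolution of the blowup $\overline X\subset V\times\PP^{r-1}$ of $V$ along $B$, which has one node over each point of $\Gamma\cap L$. By \eqref{K123}, $-K_{\overline X}$ is very ample.

\medskip\noindent\textbf{Family IV.}
Let $R\subset\PP^2$ be a smooth conic, and let $\Gamma\subset R\times\PP^1$ be the graph of a morphism $R\to\PP^1$ of degree $5$. Let $\hX$ be the blowup of $\PP^2\times\PP^1$ along $\Gamma$, with exceptional divisor $E_\Gamma$ and projections $g_1$ to $\PP^2$ and $g_2$ to $\PP^1$. This is a smooth Fano threefold of degree $20$, in family 3--5 of \cite{MM81}. Its anticanonical divisor is very ample, as for every smooth Fano threefold of degree greater than $12$ \cite[Chapter 2]{IP99}. Here we put $\overline X=\hX$.

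The proper transform $F\sim2H_1-E_\Gamma$ of $R\times\PP^1$ has normal bundle $\OO(-1,-1)$, and
\begin{equation}\label{K4}
-K_{\hX}\sim H_1+2H_2+F .
\end{equation}
The divisor $H=-K_{\hX}+F$ is trivial on $F$ and positive on all curves not in $F$, and $H^3=22$. A multiple of $H$ therefore contracts $F$ to the node of a Fano threefold $X$. The two rulings of $F$ are numerically independent, so $\rho(X)=1$. A general fibre of $g_2$ is a quartic del Pezzo surface meeting $F$ in a $(-1)$-curve. Contracting this ruling of $F$ gives a small resolution of $X$ fibred in quintic del Pezzo surfaces, so $X$ is in Family IV.

\begin{remark}\label{aut}
The identity component $\Aut^0(X)$ lifts to $\hX$ and acts trivially on $\Pic(\hX)$. It therefore acts faithfully on $V$ preserving $\Gamma$ and $L$, or on $\PP^2\times\PP^1$ preserving $\Gamma$ and both projections.
\end{remark}

\subsection{The K3 surface through the node}
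From now on $X$ is given by one of these constructions, and $S\in|-K_{\hX}|$ is very general. It is a smooth K3 surface, on which $F$ cuts a smooth rational curve. This is the only curve on $S$ of $H$-degree $0$.

The classes $H,H_2,F$ form a basis of $\Pic(\hX)=\Cl(\overline X)$, hence of $\Pic(S)$ by Theorem~\ref{NL}. On $S$ we have
\[
H^2=22,\qquad H\cdot F=0,\qquad F^2=-2,\qquad H_2\cdot F=1,
\]
and
\[
\begin{array}{c|cccc}
 &\mathrm I&\mathrm{II}&\mathrm{III}&\mathrm{IV}\\ \hline
h=H\cdot H_2&11&9&6&5\\
H_2^2&4&2&0&0\\
\kappa=h^2-22H_2^2-11&22&26&25&14
\end{array}
\]
In Families I--III, this follows from \eqref{K123} and the equalities $H_1^2=r\deg V$, $H_1\cdot F=1$ and $H\cdot H_1=r^2\deg V-\deg\Gamma$ on $S$. In Family IV, $(H-F)\cdot H_2=4$ is the degree of a fibre of $g_2$.

\begin{lemma}\label{lattice}
Let $C\ne F$ be an irreducible curve on $S$, and let $n=H\cdot C$.
\begin{enumerate}
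\item[(a)] If $n\le10$, then $C^2\le2$.
\item[(b)] If $n\le8$, then $X$ is in Family III or IV and $C\sim H_2$. In particular, $n\ge5$ always.
\item[(c)] The divisor $H-3F$ is nef on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C\sim aH+bH_2+cF$ and $m=F\cdot C\ge0$. Then $n=22a+bh>0$, and orthogonal projection to the span of $H$ and $F$ gives
\begin{equation}\label{form}
22\,C^2=n^2-11m^2-\kappa b^2 .
\end{equation}

(a) Here $b\neq0$, so $22C^2\le100-14<88$. Since $C^2$ is even, $C^2\le2$.

(b) As $C^2\ge-2$, we have $\kappa b^2\le n^2+44\le108$, so $|b|\le2$. The congruence $n\equiv bh \pmod{22}$ leaves $(h,b,n)=(9,-2,4)$, $(6,1,6)$ or $(5,1,5)$. The first violates $\kappa b^2\le n^2+44$. In the other two, $C\sim H_2+cF$ with $c=C\cdot H_2\ge0$ and $1-2c=m\ge0$. Thus $c=0$.

(c) We have $(H-3F)^2=4$, so $H-3F$ is effective by Riemann--Roch. It is positive on $F$. If it is negative on $C$, then $C^2=-2$ and $n\le3m-1$. By \eqref{form}, $11m^2\le(3m-1)^2+44$, so $m\le3$ and $n\le8$. Then $C^2=0$ by (b), a contradiction.
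\end{proof}

Let $\Xi$ be a prime divisor on a smooth projective threefold $W$ with a birational morphism $\mu\colon W\to\hX$. We always choose $S$ after $\mu$ and $\Xi$. Since $|-K_{\hX}|$ is free, $\widetilde S=\mu^*S$ is then a smooth surface birational to $S$.

\begin{lemma}\label{slice}
For every nonzero effective divisor $D\le\Xi|_{\widetilde S}$,
\[
4S_X(\Xi)\le\ord_\Xi(F)+I(D).
\]
\end{lemma}

\begin{proof}
Let $R_m=H^0(X,-mK_X)$, let $R_m^j$ be the subspace where $\ord_\Xi\ge j$, and put $w_m=\sum_{j\ge1}\dim R_m^j$. Then $w_m=\frac{22}6S_X(\Xi)m^4+o(m^4)$.

Let $s\in R_1$ be an equation of $\pi(S)$. Its divisor on $\hX$ is $S+F$, so its order along $\Xi$ is $a=\ord_\Xi(F)$. Multiplication by $s$ and restriction to $\widetilde S$ give exact sequences
\[
0\longrightarrow R_{m-1}^{j-a}\longrightarrow R_m^j\longrightarrow H^0(\widetilde S,mH-jD).
\]
Summing over $j\ge1$, we get
\[
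w_m-w_{m-1}\le a\dim R_{m-1}+\sum_{j\ge1}h^0(\widetilde S,mH-jD)=\frac{22}6\big(a+I(D)\big)m^3+o(m^3).
\]
Now sum over $m$.
\end{proof}

\subsection{The estimate}

\begin{proposition}\label{key}
Let $\Xi$ be a prime divisor over $X$, and let $Z$ be its centre on $\hX$. Assume that
\begin{itemize}
\item in Families I and II, $Z$ is a surface, or a curve with $-K_{\hX}\cdot Z\ge2$;
\item in Families III and IV, neither $g_1(Z)$ nor $g_2(Z)$ is a point.
\end{itemize}
Then $\beta(\Xi)>0$.
\end{proposition}

\begin{proof}
\textbf{Case 1: $Z=F$.} By Lemma~\ref{lattice}(c), we can apply Lemma~\ref{hodge} on $S$ with $E=\Theta=F$ and $\varepsilon=3$. So $I(F)\le\frac{20}3$, and Lemma~\ref{slice} gives $4S_X(F)\le\frac{23}3<8=4A_X(F)$.

\medskip\noindent\textbf{Case 2: $Z$ is another surface.} Since $\hX\to\overline X$ is small, $C=Z|_S$ is an integral curve by Bertini's theorem, and $C\ne F$. In Families III and IV the surface $Z$ dominates $\PP^1$, so $Z\not\sim H_2$ and hence $C\not\sim H_2$. Thus $n=H\cdot C\ge9$ in every family, by Lemma~\ref{lattice}(b). Taking $N=H$ in \eqref{HI} gives $I(C)\le22/n$. Therefore $4S_X(Z)\le\frac{22}9<4=4A_X(Z)$.

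\medskip\noindent\textbf{Set-up when $Z$ is a curve.} We have $-K_{\hX}\cdot Z\ge2$ in every family. In Family III this follows from \eqref{K123}. In Family IV it follows from \eqref{K4} if $Z\not\subset F$, and otherwise from the fact that $Z$ is not a ruling of $F$. So $S$ meets $Z$ transversally in at least two points $p_1,p_2$, which avoid any prescribed finite subset of $Z$.

If $X$ is in Family III or IV and $Z\not\subset F$, we choose them so that
\begin{equation}\label{fibres}
g_2(p_1)\ne g_2(p_2).
\end{equation}
To see that this is possible, substitute general members of $|H_1|$ and $|H_2|$ in \eqref{K123} or \eqref{K4}. The resulting anticanonical divisor meets $Z$ in a finite set that is not contained in one fibre of $g_2$. The same is then true of a general anticanonical divisor.

Take for $\mu\colon W\to\hX$ a log resolution of $(\hX,F)$ on which $\Xi$ appears, and put
\[
A=A_{\hX}(\Xi),\qquad f=\ord_\Xi(F)/A,\qquad\text{so that}\quad A_X(\Xi)=A(1+f).
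\]
Let $E_i\subset\widetilde S$ be a component of the fibre of $\Xi\to Z$ over $p_i$. The surface $\widetilde S$ is transversal to all strata of the resolution, and $K_{\widetilde S/S}=K_{W/\hX}|_{\widetilde S}$. Hence $A_S(E_i)=A$ and $\ord_{E_i}(F|_S)=Af$.

Contract all exceptional curves of $\widetilde S\to S$ other than $E_1$ and $E_2$. The result is a normal projective surface $Y$ over $S$. It has rational singularities, so it is $\QQ$-factorial.

We claim that $E_1^2=E_2^2$ on $Y$. The number $E_i^2$ is determined by the weighted dual graph of the curve $\mu^{-1}(p_i)\subset\widetilde S$, with the vertex $E_i$ marked. The weight of a component is its intersection number with the $\mu$-exceptional divisor containing it. So the weighted graph of $\mu^{-1}(p)$ is locally constant for $p$ in a dense open subset of $Z$. As $\Xi$ is irreducible, transport along a suitable path from $p_1$ to $p_2$ takes $E_1$ to $E_2$. This proves the claim.

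Thus Lemma~\ref{adj} applies. Put $E=A(E_1+E_2)$ on $Y$, so that $E^2=-2\nu$ with $\nu\ge4$. The sections of $mH-j(E_1+E_2)$ are the same on $Y$ and on $\widetilde S$, so Lemma~\ref{slice} gives $4S_X(\Xi)\le A(f+I(E))$. It remains to prove that
\begin{equation}\label{goal}
I(E)<4+3f .
\end{equation}

\medskip\noindent\textbf{Case 3: $Z$ is a curve in $F$.} The smooth curve $F\subset S$ contains $p_1$ and $p_2$, so $\nu f(1-f)\ge1$ by Lemma~\ref{adj}. Its proper transform $\widetilde F=F-fE$ on $Y$ satisfies $\widetilde F^2=-2(1+\nu f^2)$ and $\widetilde F\cdot E=2\nu f$. Put
\[
\Theta=E+\frac{\nu f}{1+\nu f^2}\widetilde F,\qquad\text{so that}\quad \Theta\cdot\widetilde F=0,\quad \Theta^2=\Theta\cdot E=-\frac{2\nu}{1+\nu f^2}.
\]
The divisor
\[
H-3f\Theta=(H-3F)+\frac3{1+\nu f^2}\widetilde F
\]
is zero on $\widetilde F$, and nonnegative on all other curves by Lemma~\ref{lattice}(c). So it is nef, and Lemma~\ref{hodge} gives
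\[
I(E)\le3f+\frac{11}3\Big(f+\frac1{\nu f}\Big)\le3f+\frac{11}3 .
\]
This proves \eqref{goal}.

\medskip\noindent\textbf{Case 4: $Z$ is a curve not in $F$.} Here $f=0$ and $p_1,p_2\notin F$. We show that $H-\frac{11}{3\nu}E$ is nef. Lemma~\ref{hodge} with $\Theta=E$ then gives \eqref{goal}:
\[
I(E)\le\frac{11}{3\nu}+3\le\frac{47}{12}<4 .
\]
The divisor is positive on $E_1$ and $E_2$. Suppose that it is negative on the proper transform of an irreducible curve $C\subset S$. With $n=H\cdot C$ and the notation of Lemma~\ref{adj}, this means that
\[
\sigma:=c_1+c_2>\frac{3n}{11}.
\]
So $k\ge1$ and $C\neq F$. Hence $n\ge5$ and $\sigma>\frac{15}{11}$. By \eqref{adjineq},
\[
C^2\ge4\sigma(\sigma-1)-1>0\quad\text{if }k=1,\qquad\qquad C^2\ge\tfrac\nu2\,\sigma(\sigma-2)\quad\text{if }k=2.
\]
If $n\le8$, then by Lemma~\ref{lattice}(b) the curve $C$ lies in a fibre of $g_2\colon\hX\to\PP^1$ and $C^2=0$. But then $k=1$ by \eqref{fibres}, a contradiction. So $n\ge9$ and $\sigma>2$, and for both values of $k$ we obtain
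\[
C^2\ge2\sigma(\sigma-2)>\frac{6n(3n-22)}{121}.
\]
For $n=9,10$ the right side exceeds $2$, contradicting Lemma~\ref{lattice}(a). For $n\ge11$ it is at least $6n^2/121>n^2/22$, contradicting the Hodge index theorem.
\end{proof}

In each of the next four sections, a reductive group $G$ acts on the data of Section~\ref{models}. It then acts on $X$ and $\hX$, and $g_1,g_2$ are equivariant. By Theorem~\ref{zhuang}, $X$ is K-polystable once every $G$-invariant irreducible subvariety $Z\subsetneq\hX$ satisfies the hypothesis of Proposition~\ref{key}.

\section{Family I}
\subsection{A member with an action of $\ZZ_2\times\ZZ_2$}
Put $\varphi=(x^2-4y^2)(4x^2-y^2)$. Let $L=\{x_0=x_1=0\}\subset\PP^3$, and let $\Gamma$ be the image of
\[
[x:y]\mapsto[x\varphi:y\varphi:x^5:y^5].
\]
Both curves are preserved by the group $G\simeq\ZZ_2\times\ZZ_2$ generated by the involutions that send $[x_0:x_1:x_2:x_3]$ to $[x_0:-x_1:x_2:-x_3]$ and to $[x_1:x_0:x_3:x_2]$. Their matrices anticommute, so $G$ fixes no point of $\PP^3$.

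\begin{claim}
The curve $\Gamma$ is a smooth rational quintic, \eqref{star} holds, and $\Aut(X)$ is finite.
\end{claim}

\begin{proof}
Away from $\varphi=0$, projection from $L$ inverts the parametrization. The roots $t=x/y=\pm2,\pm\frac12$ of $\varphi$ are simple and have distinct images $[0:0:t^5:1]$. So $\Gamma$ is a smooth quintic and $\Gamma\cap L$ consists of four reduced points.

A quadratic form vanishing on $L$ can be written as
\[
q(x_0,x_1)+ax_1x_3+bx_0x_3+cx_1x_2+dx_0x_2.
\]
If it vanishes on $\Gamma$, then $\varphi(t,1)q(t,1)+a+bt+ct^5+dt^6=0$. Hence $a+dt^6=b+ct^4=0$ for $t=2$ and for $t=\frac12$, and the form is zero. So $B=\Gamma\cup L$ lies on no quadric.

The exact sequences $0\to\OO_{\PP^1}(5j-4)\to\OO_B(j)\to\OO_L(j)\to0$ give $h^1(\OO_B(j))=0$ and $h^0(\OO_B(j))=6j-2$ for $j\ge1$. In particular $h^0(\OO_B(2))=10=h^0(\OO_{\PP^3}(2))$. Therefore $H^1(\II_B(2))$, $H^2(\II_B(1))$ and $H^3(\II_B)$ vanish. By Castelnuovo--Mumford regularity, $\II_B(3)$ is generated by its $20-16=4$ sections. This proves \eqref{star}.

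By Remark~\ref{aut}, $\Aut^0(X)$ fixes the four points of $\Gamma\cap L$, so it fixes $\Gamma$ pointwise. As $\Gamma$ spans $\PP^3$, it is trivial.
\end{proof}

\begin{mainI}
This member of Family I is K-stable.
\end{mainI}

\begin{proof}
Let $Z\subsetneq\hX$ be irreducible and $G$-invariant. Then $g_1(Z)$ is not a point. Suppose that $Z$ is a curve with $-K_{\hX}\cdot Z\le1$. By \eqref{K123}, $H_1\cdot Z=-K_{\hX}\cdot Z=1$. So $Z\simeq\PP^1$, and $-K_{\hX}|_Z$ is a $G$-linearized line bundle of degree $1$. The abelian group $G$ has an eigenvector in its space of sections, and the zero of that section is a fixed point. This is impossible, so Proposition~\ref{key} applies. Hence $X$ is K-polystable, and it is K-stable because $\Aut(X)$ is finite.
\end{proof}

\section{Family II}
\subsection{A member with an action of $\mathfrak S_3$}
Let $\Sigma\subset\PP^4$ be the cubic scroll defined by the $2\times2$ minors of
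\[
P=\begin{pmatrix}x_0&x_1&x_3\\x_1&x_2&x_4\end{pmatrix}.
\]
It is the blowup of $\PP^2$ at $[0:0:1]$, embedded by $[x^2:xy:y^2:xz:yz]$. Its exceptional curve is the line $L=\{x_0=x_1=x_2=0\}$. The smooth quadric
\[
Q=\{x_0x_3+x_2x_4+x_1^2+x_0x_2=0\}
\]
cuts on $\Sigma$ the divisor $L+\Gamma$, where $\Gamma$ is the proper transform of the irreducible quartic $z(x^3+y^3)+2x^2y^2=0$.

Let $\omega$ be a primitive cube root of unity. The maps sending $[x_0:\dots:x_4]$ to
\[
[\omega^2x_0:x_1:\omega x_2:\omega x_3:\omega^2x_4]\quad\text{and}\quad[x_2:x_1:x_0:x_4:x_3]
\]
generate a group $G\simeq\mathfrak S_3$ that preserves $\Sigma$, $Q$, $L$ and $\Gamma$. Its only fixed point in $\PP^4$ is $[0:1:0:0:0]$, which is not on $Q$.

\begin{claim}
The curve $\Gamma$ is a smooth rational quintic, \eqref{star} holds, and $\Aut(X)$ is finite.
\end{claim}

\begin{proof}
The plane quartic has an ordinary triple point at $[0:0:1]$. So $\Gamma$ is a section of the ruling of $\Sigma$, has degree $8-3=5$, and meets $L$ transversally in three points. The curve $B=\Sigma\cap Q$ is cut out on $Q$ by the three minors of $P$.

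The group $\Aut^0(X)$ fixes the three points of $\Gamma\cap L$, so it fixes $\Gamma$ pointwise. As $\deg\Gamma>\deg\Sigma$, the curve $\Gamma$ spans $\PP^4$, and $\Aut^0(X)$ is trivial.
\end{proof}

\begin{mainII}
This member of Family II is K-stable.
\end{mainII}

\begin{proof}
Let $Z\subsetneq\hX$ be irreducible and $G$-invariant. Then $g_1(Z)$ is not a point. By \eqref{K123}, the hypothesis of Proposition~\ref{key} can only fail if $Z$ is a curve contracted by
\[
g_2=[x_1x_4-x_2x_3:x_1x_3-x_0x_4:x_0x_2-x_1^2].
\]
In that case $g_2(Z)=[0:0:1]$, the only $G$-fixed point of $\PP^2$. At every point of $\hX$, the vector $g_2$ lies in the kernel of $P$. So $g_1(Z)$ is the smooth conic $Q\cap\{x_3=x_4=0\}$, and $-K_{\hX}\cdot Z\ge2$ in this case too. Hence $X$ is K-polystable, and it is K-stable because $\Aut(X)$ is finite.
\end{proof}

\section{Family III}
\subsection{A member with an action of $\Gm\rtimes\ZZ_2$}
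Let $\PP^6$ be the space of binary sextics $\sum a_ix^{6-i}y^i$. By \cite{MU83}, $V_5\subset\PP^6$ is the union of the $\PGL_2$-orbits of $xy(x^4-y^4)$, $x^5y$ and $x^6$, and $\Aut(V_5)=\PGL_2$. Let $T$ be the diagonal torus, let $\tau$ exchange $x$ and $y$, and put $G=T\rtimes\langle\tau\rangle$.

Let $L$ and $\Gamma$ be the closures of the $T$-orbits of $xy(x^4-y^4)$ and of its translate
\[
(x+y)y\big((x+y)^4-y^4\big)=x^5y+5x^4y^2+10x^3y^3+10x^2y^4+4xy^5 .
\]
Then $\Gamma$ is a rational normal quartic, and $L$ is its chord through $x^5y$ and $xy^5$.

\begin{claim}
Condition \eqref{star} holds, $G$ preserves $\Gamma$ and $L$, and $\Aut^0(X)=T$.
\end{claim}

\begin{proof}
As $\OO(1)$ generates $\Pic(V_5)$, all hyperplane sections of $V_5$ are integral. So $V_5\cap\{a_0=a_6=0\}$ is a complete intersection curve in $V_5$ of degree $5$. It contains $\Gamma\cup L$, hence equals it. This proves \eqref{star} and the $G$-invariance. By Remark~\ref{aut}, $\Aut^0(X)$ is a subgroup of $\PGL_2$ fixing the point $x^5y$, whose stabilizer is $T$.
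\end{proof}

\begin{mainIII}
This member of Family III is K-polystable.
\end{mainIII}

\begin{proof}
The only $G$-fixed point of $\PP^6$ is $x^3y^3$, which is not on $V_5$. On the target of $g_2=[a_0:a_6]$, the involution $\tau$ exchanges the two $T$-fixed points. So neither $g_1$ nor $g_2$ maps an invariant subvariety to a point, and Proposition~\ref{key} applies.
\end{proof}

Since $\Aut(X)$ is infinite, we deform $X$ before using openness. The argument is standard; compare \cite[Corollary 1.16]{Calabi} for smooth varieties.

\begin{corollary}\label{IIIstable}
Family III has a K-stable member.
\end{corollary}

\begin{proof}
Take $U$ as in Theorem~\ref{luna}. By \cite{Nam97}, the deformation space of $X$ is smooth and maps smoothly onto that of the node. So $U$ is smooth at $0$, of dimension $6+\dim\Aut(X)=7$, and the locus of singular $X_u$ is a smooth divisor near $0$. Let $D$ be the irreducible component of this locus through $0$. It is an $\Aut(X)$-invariant closed subvariety of $U$ of dimension $6$.

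For $u\in D$ near $0$, the threefold $X_u$ is in Family III. Indeed, the small resolution $X_1$ deforms with the node, and the blowup $X_1\to V_5$ deforms with $X_1$. If $T$ acted trivially on $D$, the map from $D$ to the K-moduli space would be quasi-finite. This is impossible, because Family III has only five moduli.

So $\CC[D]$ contains a $T$-eigenfunction $\psi\neq0$ of nonzero weight, and $\tau^*\psi$ has the opposite weight. At a general point $u\in D$ neither function vanishes. Then $u$ has finite stabilizer, and its $T$-orbit has no limit at $0$ or $\infty$, so it is closed. Since $T$ has finite index in $\Aut(X)$, the threefold $X_u$ is K-stable.
\end{proof}

\section{Family IV}
\subsection{A member with an action of $\mathfrak S_4$}
Let $G\simeq\mathfrak S_4\subset\PGL_2$ be the octahedral group, which preserves $\varphi=xy(x^4-y^4)$ up to scalars. The morphism
\[
\PP^1\to\PP^1,\qquad[x:y]\mapsto[\partial_y\varphi:-\partial_x\varphi]=[x^5-5xy^4:y^5-5x^4y]
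\]
is $G$-equivariant of degree $5$. Identify its source with the conic $R$ of squares in the plane $\PP^2$ of binary quadratic forms, and let $\Gamma$ be its graph.

\begin{mainIV}
The resulting member $X$ of Family IV is K-stable.
\end{mainIV}

\begin{proof}
Every $G$-orbit in $\PP^1$ has at least six points, so $G$ fixes no point of $\PP^1$ or of $\PP^2$. Thus Proposition~\ref{key} applies, and $X$ is K-polystable.

By Remark~\ref{aut}, $\Aut^0(X)$ fixes the ramification points of $\Gamma\to\PP^1$. These are the eight roots of $x^8+14x^4y^4+y^8$. So it fixes $\Gamma$ pointwise and acts trivially on $\PP^2\times\PP^1$. Hence $\Aut(X)$ is finite.
\end{proof}

This completes the proof of Theorem~\ref{members}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Main Theorems (I), (II), (IV) and Corollary~\ref{IIIstable}, each family has a K-stable member. The families are irreducible and K-stability is open, so a general member of each is K-stable.

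A K-stable member deforms to smooth prime Fano threefolds of genus $12$ \cite{Nam97,JR11}, which are K-stable by openness. It therefore defines a point of $\overline M$. Non-isomorphic K-stable threefolds define distinct points, so by Theorem~\ref{fams} we obtain four disjoint irreducible $5$-dimensional loci in $\overline M$. Their closures are four distinct divisors, whose points are the K-polystable degenerations of these one-nodal threefolds. Such degenerations are singular, so the four divisors lie in the boundary.
\end{proof}

\end{document}
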